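# The coexistence phase diagram for competing frogs on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deijfen, Hirscher and Lopes proved that two types of frogs with equal jump probabilities can coexist, provided the number of frogs per site is never zero or has finite mean. For $d\ge2$ we remove this assumption, allow $2d$ types and arbitrary starting sites, and show that the coexistence probability of two distant sources tends to one. We prove their conjecture that heavy tails allow coexistence for all unequal jump probabilities, and we identify the critical tail exponent. For light tails we find a threshold $p_c$: coexistence is possible when both jump probabilities exceed $p_c$, and impossible for almost every other pair.

## 1. Introduction

### The model

Let $d\ge2$, let $|\cdot|$ be the $\ell^1$ norm, and let $\mathbb N=\{0,1,\dots\}$. Each $x\in\mathbb Z^d$ holds $\eta(x)$ sleeping frogs, labelled $(x,1),(x,2),\dots$. The $\eta(x)$ are i.i.d. copies of an $\mathbb N$-valued variable $\eta$ with $q:=P(\eta\ge1)>0$. Let $\mathcal O=\{x:\eta(x)\ge1\}$ be the set of *occupied* sites.

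Fix distinct sites $x_1,\dots,x_k$ and parameters $p_1,\dots,p_k\in(0,1]$. At time $0$ the frogs at $x_i$ wake up and get type $i$. At each step, independently, an active frog of type $i$ jumps to a uniform neighbour with probability $p_i$, and otherwise waits. When a site is first visited, its frogs wake up and take the visitor's type. *Coexistence* is the event $\mathcal C$ that every type activates infinitely many frogs.

If several types discover a site simultaneously, a tie-breaking rule gives each frog there one of these types. For $k=2$, a *site rule* assigns to each site in advance a type that wins ties there, independently of the frogs and of $p_1,p_2$. Examples are fixed priority and fair or biased coin tossing.

The one-type model with parameter $p$ has a limit shape, which is the unit ball of a norm $\mu_p$.

### Previous results

The main theorem of Deijfen, Hirscher and Lopes [5, Theorem 1.1] gives $P(\mathcal C)>0$ for two types started at neighbouring sites, if $p_1=p_2$ and either $\eta\ge1$ a.s. or $E\eta<\infty$. They conjectured that coexistence is also possible for $p_1\ne p_2$ when $\eta$ is heavy-tailed. Their motivation was that the limit shape does not depend on $p$ if $P(\eta\ge n)\ge(\log n)^{-\delta}$ for some $\delta<d$ and all large $n$. Later work established the following.

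- Deijfen and Rosengren [6] showed that for $p_1,p_2<1$ the possibility of coexistence does not depend on the bounded starting sets.
- Holmes and Kious [13] proved coexistence for all $p_1,p_2$ when $d=1$ and $E\eta<\infty$.
- Roy and Saha [15] showed that, given $d\ge2$ and the $p_i$, there are $M$ and $\gamma<1$ such that $2^d$ types can coexist if $P(\eta\ge M)\ge\gamma$. This requires most sites to be rich, and does not follow from any tail condition.

To my knowledge, no non-coexistence result was known for this model.

### New results

**Theorem 1 (equal parameters).** Let $\eta$ be arbitrary and $p_1=\dots=p_k=p\in(0,1]$. If $k\le2d$, then $P(\mathcal C)>0$ for all starting sites and every tie-breaking rule. The same holds whenever $k$ is at most the number of facets of the limit shape, taken to be infinite if the shape is not a polytope. For $k=2$,
$$P(\mathcal C\mid x_1,x_2\in\mathcal O)\to1\qquad\text{as }|x_1-x_2|\to\infty .$$

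Unequal parameters are governed by an oriented percolation model. Give all frogs the parameter $p$. The *sprint* of a frog is the longest initial part of its trajectory in which every step is one of $e_1,\dots,e_d$; in particular, a wait ends the sprint. Let $V(x)$ be the set of sites other than $x$ visited by the sprints of the frogs from $x$. Write $x\to y$ if there are sites $x=u_0,\dots,u_l=y$, $l\ge0$, with $u_{i+1}\in V(u_i)$. Put
$$\theta_n(p)=P(0\to y\text{ for some }|y|=n),\qquad \theta(p)=\lim_n\theta_n(p),\qquad p_c=\inf\{p:\theta(p)>0\},$$
with $\inf\emptyset=1$.

**Theorem 2 (coexistence).** Take any starting sites and any tie-breaking rule.

(a) If $k\le2^d$ and $\theta(p_i)>0$ for all $i$, then $P(\mathcal C)>0$. In particular, this holds if $\min_ip_i>p_c$.

(b) If $\limsup_{n}(\log n)^dP(\eta\ge n)=\infty$, then $p_c=0$. Thus $2^d$ types can coexist whatever their jump probabilities.

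Part (b) proves the heavy-tail conjecture of [5] under a weaker tail condition. For the converse, define
$$p_0=\sup\{p\in(0,1]:n^d\theta_n(p)\to0\}\le p_c\qquad(\sup\emptyset=0).$$

**Theorem 3 (non-coexistence).** Assume
$$\int_0^\infty P(\eta>e^r)^{1/d}\,dr<\infty.\tag{M}$$

(a) We have $p_0>0$. If $E[\eta\log^d(\eta+2)]<\infty$, then $p_0=p_c$. If $E\eta\le1$, then $p_0=p_c=1$.

(b) If $p<p_0$ and $p<p'\le1$, then $\mu_{p'}(x)<\mu_p(x)$ for every $x\neq0$.

(c) Let $k=2$, and fix the starting sites, a site rule and $p_1$. Then
$$\sum_{0<p_2<\min(p_1,p_0)}P_{p_1,p_2}(\mathcal C)\le1 .$$
In particular, $P_{p_1,p_2}(\mathcal C)=0$ for all but countably many such $p_2$.

By Fubini's theorem, we get the following for two types and a site rule.

- **Phase diagram.** If $E[\eta\log^d(\eta+2)]<\infty$, then for Lebesgue-a.e. $(p_1,p_2)$, coexistence is possible if and only if $\min(p_1,p_2)>p_c$.
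- **One frog per site.** Coexistence is possible on the diagonal $p_1=p_2$ and impossible at a.e. point of $(0,1]^2$.
- **Critical tail exponent.** Suppose $P(\eta\ge n)\asymp(\log n)^{-\delta}$. If $\delta<d$, all pairs can coexist. If $\delta>d$, a set of pairs of positive measure cannot.

Finally, [5, Section 1.3] suggests that coexistence is possible if and only if the limit shapes coincide. Roy and Saha doubted that the shapes coincide in their examples, but left this unproved.

**Proposition 4.** There are a constant $\eta$ and parameters $p_1,p_2$ such that $P(\mathcal C)>0$ and $\mu_{p_1}\ne\mu_{p_2}$.

We do not treat $\min(p_1,p_2)=p_c$ for unequal parameters, and we do not remove the countable exceptional set in Theorem 3(c). The same exceptional set occurs in the Häggström–Pemantle theorem for the Richardson model [11]. Its removal there was recently announced for $d=2$ [1] and is open for $d\ge3$. An oriented percolation threshold plays a similar role in Garet and Marchand's competition model on Bernoulli percolation [9].

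## 2. Passage times

We couple all parameters as in [5]. Each frog carries a simple random walk and independent uniform variables $(L_{n,m})$. With parameter $p$, the time between its $n$th and $(n+1)$st jumps is $\min\{m\ge1:L_{n,m}\le p\}$.

Let $\tau_p(x,y)\in\mathbb N\cup\{\infty\}$ be the least time needed by a frog from $x$ to hit $y$. It is non-increasing in $p$. Define
$$T_p(x,y)=\inf\Big\{\sum_{i<l}\tau_p(u_i,u_{i+1}):\ l\ge0,\ u_0=x,\ u_l=y\Big\}.$$
For $x\in\mathcal O$, this is the time at which the one-type process from $x$ first visits $y$. It satisfies the triangle inequality, and $T_p(x,y)\ge|x-y|$. A *geodesic* is a minimising chain with distinct vertices $u_i$. All its vertices, except possibly the last, are occupied. We drop $p$ from the notation when it is fixed.

We use two known results. They hold for every law of $\eta$ and every $p\in(0,1]$. They are due to Alves, Machado, Popov and Ravishankar [2] for $p=1$, and are Theorem 1.2 and Lemma 4.1 of [5] in general.

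**(I1)** There is a norm $\mu=\mu_p$ such that, a.s. on $\{0\in\mathcal O\}$, $T(0,y)/\mu(y)\to1$ as $|y|\to\infty$.

**(I2)** There are $\kappa\in(0,1)$ and $\alpha,\beta>0$ such that, for all $n\in\mathbb N$,
$$P\big(0\in\mathcal O,\ T(0,y)>n\text{ for some }|y|\le\kappa n\big)\le\alpha e^{-n^\beta}.$$

For $u\in\mathbb R^d$, let $u^*$ be the nearest occupied site, with ties broken lexicographically. Put $T^*(x,y)=T(x^*,y^*)$.

**Lemma 5.** (a) Almost surely, $\sup_{|u|\le n}|u^*-u|=o(n)$ and
$$\max\{|T(x,y)-\mu(y-x)|:\ x\in\mathcal O,\ |x|,|y|\le n\}=o(n).$$

(b) As $|y|\to\infty$, $E|T^*(0,y)-\mu(y)|=o(|y|)$ and $E[T(0,y);0\in\mathcal O]=q\mu(y)+o(|y|)$.

*Proof.* (a) Fix $\varepsilon\in(0,1)$. Call $w\in\mathcal O$ good if $|T(w,y)-\mu(y-w)|\le\varepsilon|y-w|+K$ for all $y$. By (I1), for $K$ large a site is good with positive probability. Apply the ergodic theorem to the dilates of the cubes of a fixed fine grid. It shows that a.s., for large $n$, every $u$ with $|u|\le n$ is within $\varepsilon n$ of a good site.

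By (I2) and Borel–Cantelli, for large $n$ we have $T(x,w)\le\lceil\varepsilon n/\kappa\rceil$ whenever $x\in\mathcal O$, $|x|\le2n$ and $|x-w|\le\varepsilon n$. So replacing an occupied $x$ by a nearby good site changes both $T(x,y)$ and $\mu(y-x)$ by $O(\varepsilon n)$. This proves (a).

(b) For integers $t\ge2|y|/\kappa$, a union bound over the position of $0^*$ gives
$$P(T^*(0,y)>t)\le2P(|0^*|>\kappa t/4)+Ct^de^{-t^\beta}.$$
Hence the family $T^*(0,y)/|y|$, $y\ne0$, is uniformly integrable. By (I2), so is $\mathbf 1_{0\in\mathcal O}T(0,y)/|y|$. Now apply (a). ∎

## 3. Proof of Theorem 1

Suppose all $x_i$ are occupied. With equal parameters, $z$ is first visited at time $\min_iT(x_i,z)$, and type $j$ cannot visit $z$ before time $T(x_j,z)$. So, for every tie-breaking rule,
$$T(x_i,z)<T(x_j,z)\ \text{ for all }j\ne i\quad\Longrightarrow\quad\text{the frogs at $z$ get type }i.\tag{1}$$

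### Step 1: an averaging estimate

We adapt the method of Garet–Marchand [8] and Hoffman [12], averaging over half-spaces as Damron and Hanson do [4]. Working with $T^*$ avoids the conditioning that led to the moment assumption in [5]. For $x\ne y$ in $\mathbb Z^d$, let
$$Z(x,y)=\liminf_{z\in\mathcal O,\,|z|\to\infty}\big[T^*(x,y)+T(y^*,z)-T(x^*,z)\big]\ge0.$$

**Lemma 6.** $EZ(x,y)\le ET^*(x,y)-\mu(y-x)=o(|y-x|)$.

*Proof.* Choose a linear functional $\rho\le\mu$ with $\rho(y-x)=\mu(y-x)$. For real $r$, put
$$h_r(w)=\min\{T^*(w,v):v\in\mathbb Z^d,\ \rho(v)\ge r\},\qquad f(r)=Eh_r(0).$$
The function $f$ is finite and non-decreasing, and $f(r)/r\to1$ as $r\to\infty$. For the upper bound, apply Lemma 5(b) to an admissible $v$ at bounded distance from $r(y-x)/\mu(y-x)$. For the lower bound, use $\mu(v)\ge\rho(v)\ge r$, Lemma 5(a) and Fatou's lemma.

By stationarity, $Eh_r(w)=f(r-\rho(w))$. Hence, as $R\to\infty$,
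$$\frac1R\int_0^RE[h_r(x)-h_r(y)]\,dr=\frac1R\int_{R-\rho(y)}^{R-\rho(x)}f(r)\,dr+o(1)\to\mu(y-x).$$
Thus $\Delta_r:=T^*(x,y)+h_r(y)-h_r(x)\ge0$ satisfies $\liminf_r E\Delta_r\le ET^*(x,y)-\mu(y-x)$.

If $v$ attains $h_r(y)$ and $z=v^*$, then the bracket defining $Z$ is at most $\Delta_r$. Also $|z|\to\infty$ as $r\to\infty$, because $T(y^*,z)=h_r(y)\to\infty$. So $Z\le\liminf_r\Delta_r$, and Fatou's lemma finishes the proof. ∎

The bracket is an integer, so it equals $Z(x,y)$ for infinitely many $z\in\mathcal O$. For these $z$ and every $w$, the triangle inequality gives
$$T(w^*,z)-T(y^*,z)\ge T^*(x,y)-T^*(x,w)-Z(x,y).\tag{2}$$
For $w=x$, the right side is positive with probability tending to one as $|x-y|\to\infty$. Apply this to $(x,y)=(x_1,x_2)$ and to $(x_2,x_1)$. The event $\{x_1,x_2\in\mathcal O\}$ has fixed probability $q^2>0$, so (1) gives the last assertion of the theorem.

### Step 2: $k$ distant sources

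Let $G$ be the set of gradients of $\mu$ at its points of differentiability. These points are dense, so $\mu=\sup_{\rho\in G}\rho$. The set $G$ is symmetric and spans the dual space, so it has at least $2d$ elements. If $G$ is finite, the shape is a polytope with at most $\#G$ facets.

We may therefore choose differentiability points $v_1,\dots,v_k$ with $\mu(v_i)=1$ and distinct gradients. Then $\mu(v_i+v_j)<2$ for $i\ne j$. Otherwise a supporting functional at $v_i+v_j$ would support $\mu$ at both $v_i$ and $v_j$.

Let $y_i$ be a lattice point nearest to $nv_i$. Apply (2) with $(x,y,w)=(-y_i,y_i,y_j)$. The right side divided by $n$ tends in probability to $2-\mu(v_i+v_j)>0$. Take $n$ large and fix the values $a_i$ of $y_i^*$. We obtain deterministic sites $a_1,\dots,a_k$ for which the following event $F$ has positive probability: all $x_i$ and $a_i$ are occupied, and each set
$$W_i=\{z\in\mathcal O:\ T(a_j,z)\ge T(a_i,z)+2\text{ for all }j\ne i\}$$
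is infinite.

### Step 3: moving the sources

Fix a cube $\Lambda=[-R,R]^d\cap\mathbb Z^d$, $R\ge1$, containing all $x_i$ and $a_i$. Let $D$ be its diameter, and work on $F$.

For each $z\in W_i\setminus\Lambda$, take a geodesic from $a_i$ to $z$. Let $b$ be its last vertex in $\Lambda$ and $b'$ the next vertex, so that $\tau(b,b')=T(b,b')$. Almost surely only finitely many such pairs exist. Indeed $T(b,y)=O(|y|)$, whereas $\tau(b,y)/|y|\to\infty$ by the law of large numbers for the finitely many frogs from $b$. So one pair $(b_i,b_i')$ serves an infinite set $W_i'\subset W_i\setminus\Lambda$. Let $\pi_i$ be a piece of trajectory realising $\tau(b_i,b_i')$.

Choose $\epsilon_i\in\{0,1\}$ so that $D+\epsilon_i+T(a_i,b_i)$ has the parity of $|x_i-b_i|$. Let $L\ge D+2+\max_{i,\,u\in\Lambda}T(a_i,u)$ be a large even integer. Prepend a closed loop of duration $L$ to the trajectory of every frog from $\Lambda$, as follows.

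- The frog $(x_i,1)$ walks inside $\Lambda$ so as to be at $b_i$ at time $D+\epsilon_i+T(a_i,b_i)$. It follows $\pi_i$, retraces it, and walks inside $\Lambda$ so as to be at $x_i$ at time $L$.
- Every other loop stays in $\Lambda$.

The parities allow these loops to contain no waits, apart from those in $\pi_i$ and its reversal. So they have positive probability even when $p=1$.

Let $\tilde T$ denote the new passage times, and fix $z\in W_i'$. Frogs from outside $\Lambda$ are unchanged, so
$$\tilde T(x_i,z)\le D+\epsilon_i+T(a_i,z).\tag{3}$$
Now take $j\ne i$ and a chain of finite cost from $x_j$ to $z$ in the new configuration. Let $u$ be its last vertex in $\Lambda$, and $y$ the next vertex.

If the frog used from $u$ first hits $y$ after its loop, the chain costs at least
$$L+T(u,z)\ge L-T(a_i,u)+T(a_i,z)\ge D+2+T(a_i,z).$$
Otherwise that frog is some $(x_m,1)$, and it hits $y$ along $\pi_m$. The chain then costs at least
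$$|x_j-x_m|+D+\epsilon_m+T(a_m,z).$$
This exceeds the bound in (3): if $m\ne i$ because $z\in W_i$, and if $m=i$ because $x_j\ne x_i$. In all cases $\tilde T(x_j,z)>\tilde T(x_i,z)$. By (1), the types coexist in the new configuration.

There are countably many possibilities for $\eta|_\Lambda$ and the loops. Fix one that occurs on a subset of $F$ of positive probability. Conditionally on the relevant frogs starting with these loops, deleting the loops gives a configuration with the original law. Hence $P(\mathcal C)>0$. ∎

## 4. Sprint percolation

The sets $V(x)-x$ are i.i.d. finite subsets of $\mathbb N^d\setminus\{0\}$, and they increase with $p$. The number $\ell$ of steps in a sprint satisfies $P(\ell\ge r)=(p/2)^r$, so $E\ell=p/(2-p)\le1$. Let $R(x)$ be the length of the longest sprint from $x$, with $R(x)=0$ at empty sites. Since $P(R(x)\ge r\mid\eta(x))\le\eta(x)2^{-r}$, we have, uniformly in $p$,
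$$E[\#V(x)\mid\eta(x)]\le E[(R(x)+1)^d\mid\eta(x)]\le C\log^d(\eta(x)+2).\tag{4}$$

### Proof of Theorem 2(a)

Following Roy and Saha [15], we send the types into different orthants. Let $\Lambda=[-L,L]^d\cap\mathbb Z^d$, $L\ge1$, contain the starting sites. Choose distinct $\sigma_i\in\{\pm1\}^d$, and let $c_i\notin\Lambda$ be a neighbour of the corner $L\sigma_i$. Fix a large $M$, and choose $t_i\in\{M,M+1\}$ with the parity of $|x_i-c_i|$.

The following event has positive probability and depends only on the frogs from $\Lambda$. All $x_i$ are occupied. During its first $M+1$ steps, every frog from $\Lambda$ jumps at each step, whatever its type, and stays in $\Lambda$, except that $(x_i,1)$ is at $c_i$ at time $t_i$.

On this event, up to time $t_i$ every frog of type other than $i$ is in $\Lambda$ or within distance $1$ of some $c_j$ with $j\ne i$. It therefore lies in $\{u:\sigma_i\cdot u<\sigma_i\cdot c_i\}$. Let $Q_i$ be the orthant with apex $c_i$ and signs $\sigma_i$. No type other than $i$ can reach a site $y\in Q_i$ by time $t_i+|y-c_i|$. By induction along the chain, every site reached from $c_i$ by a chain of $p_i$-sprints in the directions of $Q_i$ is discovered by type $i$ alone.

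With probability $\theta(p_i)$ there are infinitely many such sites, and then infinitely many of them are occupied. The sets $\Lambda,Q_1,\dots,Q_k$ are disjoint, so all these events are independent. ∎

### Proof of Theorem 2(b)

Fix $p$ and put $\lambda=2d/p$. For large $n$, let $L=\lfloor\log n/(6d\log\lambda)\rfloor$. Call $x$ *full* if $V(x)$ contains every $y\in x+\mathbb N^d$ with $0<|y-x|\le3dL$. One sprint hits a given such $y$ with probability at least $\lambda^{-3dL}$, and $n\ge\lambda^{6dL}$. Hence, for large $n$,
$$P(x\text{ is full})\ge P(\eta\ge n)\big(1-(3dL+1)^de^{-\lambda^{3dL}}\big)\ge\tfrac12P(\eta\ge n).$$

Let $v=(1,\dots,1)$. For $(i,j)\in\mathbb N^2$ consider the disjoint boxes
$$B_{i,j}=L\big(iv+j(v+e_1)\big)+\{0,\dots,L-1\}^d.$$
If $x\in B_{i,j}$ is full, then $V(x)\supset B_{i+1,j}\cup B_{i,j+1}$. Independently, each box contains a full site with probability at least $1-\exp(-L^dP(\eta\ge n)/2)$. By hypothesis this tends to one along a subsequence. So for some $n$ it exceeds the critical value of oriented site percolation on $\mathbb N^2$. Then with positive probability some site of $B_{0,0}$ reaches infinitely many sites, and $\theta(p)>0$. ∎

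### Proof of Theorem 3(a)

**Positivity of $p_0$.** Under (M), the function $rP(\eta>e^r)^{1/d}$ is bounded. Hence $r^{d-1}P(\eta>e^r)\le CP(\eta>e^r)^{1/d}$, and
$$E\log^d(\eta+2)<\infty.\tag{5}$$
By (4), $\psi(s):=s^dP(R(0)\ge s)$ is bounded and tends to $0$ as $s\to\infty$.

Suppose that $m:=E\#V(0)<1$, and choose $\lambda\in(0,1)$ with $m<\lambda^d$. A chain of sprints $u_0=0,u_1,\dots$ reaching distance $n$ has $R(u_i)\ge(1-\lambda)\lambda^in$ for some $i$. The expected number of chains with $i$ steps is $m^i$, and $R(u_i)$ is independent of these steps. Therefore
$$n^d\theta_n(p)\le(1-\lambda)^{-d}\sum_{i\ge0}(m\lambda^{-d})^i\,\psi\big((1-\lambda)\lambda^in\big)\to0.$$
Now $E[\#V(0)\mid\eta(0)]\le\eta(0)\,p/(2-p)$. By (4), (5) and dominated convergence, $m<1$ for small $p$, so $p_0>0$. If $E\eta\le1$, then $m<1$ for all $p<1$, so $p_0=p_c=1$.

**Sharpness.** Assume $E[\eta\log^d(\eta+2)]<\infty$. We show that $\theta_n(p)$ decays exponentially for $p<p_c$, adapting the argument of Duminil-Copin and Tassion [7].

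For a finite set $S\subset\mathbb N^d$, let $g_{x,S}(p)=P(V(x)\not\subset S)$. We claim that, for a constant $C_1$ independent of $x,S,p$,
$$E[\#V(x);\,V(x)\not\subset S]\le C_1\,g'_{x,S}(p).\tag{6}$$
View a sprint as a directed walk with uniform steps in $\{e_1,\dots,e_d\}$, stopped at the independent time $\ell$. Let $\sigma$ be the first positive time at which the unstopped walk is outside $S$. Put $a(p)=P(\ell\ge\sigma)=E(p/2)^\sigma\le\frac12$. Then
$$a\le E[\sigma;\ell\ge\sigma]=pa'\le a',\qquad E[\ell;\ell\ge\sigma]=E[\sigma;\ell\ge\sigma]+aE\ell\le2a'.$$
Sum over the choice of a frog that leaves $S$, and apply (4) to the other frogs. This bounds the left side of (6) by $a'E[\eta(2+C\log^d(\eta+2))]$. On the other hand, $g_{x,S}=1-E(1-a)^\eta$, so $g'_{x,S}\ge a'E[\eta2^{1-\eta}]$. This proves (6).

For $S\ni0$, let $P^S$ be the law under which each $V(u)$, $u\in S$, is conditioned to lie in $S$. Put
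$$\varphi_p(S)=\sum_{x\in S}P^S(0\to x)\,g'_{x,S}(p).$$
Let $\Lambda_n=\{x\in\mathbb N^d:|x|<n\}$. Let $\mathcal S$ be the set of $x\in\Lambda_n$ that reach no site outside $\Lambda_n$, so that $\theta_n=P(0\notin\mathcal S)$. A site $x\in\Lambda_n$ belongs to $\mathcal S$ exactly when $V(x)\subset\mathcal S$. By downward induction on $|x|$,
$$\{\mathcal S=S\}=\bigcap_{x\in S}\{V(x)\subset S\}\cap\bigcap_{x\in\Lambda_n\setminus S}\{V(x)\not\subset S\}.$$
So given $\mathcal S=S$, the sets $V(x)$, $x\in S$, have law $P^S$.

Give each site of $\Lambda_n$ its own parameter. Since $E\eta<\infty$, $\theta_n$ is continuously differentiable in these parameters. Call $x$ pivotal if $0\to x$ and $0$ would lie in $\mathcal S$ were $V(x)$ empty. Neither this event nor the part of $\mathcal S$ above level $|x|$ depends on $V(x)$. If $x$ is pivotal, then $0\notin\mathcal S$ exactly when $V(x)\not\subset\mathcal S$. If $x$ is not pivotal, then $V(x)$ has no effect on whether $0\in\mathcal S$. Finally, $x$ is pivotal whenever $0\in\mathcal S$ and $0\to x$. Hence
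$$\theta_n'(p)=\sum_{x\in\Lambda_n}E\big[\mathbf 1_{x\text{ pivotal}}\;g'_{x,\mathcal S}(p)\big]\ge\sum_{S\ni0}P(\mathcal S=S)\varphi_p(S)\ge(1-\theta_n(p))\inf_{S\ni0}\varphi_p(S).$$

Let $p<p''<p_c$. Since $\theta_n(p'')\to0$, integrating this inequality shows that there are $s\in[p,p'']$ and a finite $S\ni0$ with $C_1\varphi_s(S)<\frac12$. Work at parameter $s$.

A chain from $0$ to $y\notin S$ has a first vertex $x$ with $V(x)\not\subset S$. This vertex is in $S$; let $w$ be the next one. The probability that $0\to x$ through vertices $u$ with $V(u)\subset S$ is at most $P^S(0\to x)$. To see this, resample each $V(u)$ until it lies in $S$. The part of the chain before $x$, the set $V(x)$, and the part from $w$ onwards use different levels, so they are independent. Therefore $\chi_n=\sum_{|y|\le n}e^{\lambda|y|}P(0\to y)$ satisfies
$$\chi_n\le\sum_{y\in S}e^{\lambda|y|}+\chi_n\sum_{x\in S}P^S(0\to x)\,E\Big[\sum_{w\in V(x)}e^{\lambda|w|};\,V(x)\not\subset S\Big].$$
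The coefficient of $\chi_n$ on the right is finite for $\lambda<\log2$, and by (6) it is below $\frac12$ at $\lambda=0$. By dominated convergence it is below $1$ for some $\lambda>0$. For this $\lambda$ the sequence $\chi_n$ is bounded, so $\theta_n(p)\le\theta_n(s)\le Ce^{-\lambda n}$. Thus $p_0=p_c$. ∎

## 5. Proof of Theorem 3(b)

We show that geodesics contain linearly many waits. The strategy is a resampling argument in the spirit of van den Berg and Kesten [3].

In this section we use a different coupling. For $p<p'\le1$, delete each wait of each $p$-trajectory independently with probability $\delta(p,p')\in(0,1]$, defined by $p'=p/(1-\delta(1-p))$. This produces independent $p'$-trajectories. Fix $p<p_0$, and write $T=T_p$ and $\tau=\tau_p$.

### Step 1: fast stretches and long steps are rare

For an integer $N\ge1$, put $r_h=2^hN$ and define
$$A_0(x)=\{T(x,y)\le N+1\text{ for some }y\text{ with }|y-x|=N\},$$
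$$A_h(x)=\{r_h/2<\tau(x,y)=T(x,y)\le r_h\text{ for some }y\},\qquad h\ge1.$$
The event $A_h(x)$ depends only on frogs from sites within distance $r_h$ of $x$. Let $\varepsilon_h=P(A_h(0))$. We claim that
$$\sum_{h\ge0}r_h\varepsilon_h^{1/d}\to0\qquad\text{as }N\to\infty.\tag{7}$$

A path of duration at most $N+1$ with displacement $N$ is monotone in each coordinate and contains at most one wait. Fix $p''\in(p,p_0)$. Deleting that wait shows that $\delta(p,p'')\varepsilon_0\le2^d\theta_N(p'')=o(N^{-d})$. This handles $h=0$.

For $h\ge1$, suppose that $\tau(0,y)=T(0,y)=s+1$ with $s\ge r_h/2$. Either $|y|\le\kappa s$, which is controlled by (I2), or a frog from $0$ is at distance more than $\kappa s$ at time $s+1$. For one frog, Hoeffding's inequality bounds the latter probability by $2^de^{-\kappa^2s/4}$. Hence
$$\varepsilon_h\le P\big(\eta>e^{\kappa^2r_h/16}\big)+\sum_{s\ge r_h/2}\big(\alpha e^{-s^\beta}+2^de^{-\kappa^2s/8}\big).$$
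The sum decays faster than any power of $r_h$. The first terms contribute at most $2\int_N^\infty P(\eta>e^{\kappa^2r/16})^{1/d}dr$ to (7), and this tends to $0$ by (M). This proves (7).

### Step 2: no path meets many of these events

This is a greedy path estimate; compare [10, 14]. Let $z\in\mathbb Z^d\setminus\{0\}$, $n=|z|$ and $m=\lceil n/\kappa\rceil$. Let $Y_h$ be the largest $s$ for which there are sites $w_1,\dots,w_s$ such that:

- their mutual distances exceed $2r_h$;
- $A_h(w_i)$ holds for every $i$;
- $\sum_{i=1}^s|w_i-w_{i-1}|\le m$, where $w_0=0$.

Necessarily $s\le2m$. The number of sequences satisfying the last condition is at most $2^{ds}\binom{m+ds}{ds}\le(6em/s)^{ds}$. Under the first condition the events $A_h(w_i)$ are independent. With $\lambda=6em\varepsilon_h^{1/d}$ we get $P(Y_h\ge s)\le(\lambda/s)^{ds}$, and so
$$EY_h\le\sum_{s\ge1}\min\{1,(\lambda/s)^2\}\le2\lambda.$$
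By (7), Markov's inequality and (I2), we can fix $N$ such that, for all large $n$, the event
$$H=\Big\{0\in\mathcal O,\ \ T(0,z)\le m,\ \ \sum_hr_hY_h\le n/100\Big\}$$
has probability at least $q/2$.

### Step 3: many vertices can be improved

Call $u$ *improvable* if $0\in\mathcal O$ and some geodesic from $0$ to $z$ has $u$ as a vertex and has a later vertex $v$ with
$$|v-u|\le2N,\qquad T(u,v)\ge|v-u|+2.$$
We claim that on $H$, for large $n$, there are at least $n/(2N)$ improvable sites.

Fix a geodesic $u_0=0,\dots,u_l=z$. For each $h$, among its vertices satisfying $A_h$, choose a maximal subset with mutual distances exceeding $2r_h$. Call its elements $h$-centres. There are at most $Y_h$ of them, and every vertex satisfying $A_h$ is within $2r_h$ of one.

Call an integer $j\in[0,n-N]$ *blocked* if $\big|j-|c|\big|\le4r_h$ for some $h$ and some $h$-centre $c$. At most $9\sum_hr_hY_h$ integers are blocked, so for large $n$ at least $n/2$ are not.

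Let $j$ be unblocked, and choose $i$ with $|u_i|\le j<|u_{i+1}|$. Then $\tau(u_i,u_{i+1})\le N$. Otherwise this time would lie in $(r_h/2,r_h]$ for some $h\ge1$, the event $A_h(u_i)$ would hold, and $j$ would be blocked. Thus $0\le j-|u_i|<N$. Since $2N+2r_h\le4r_h$, no vertex within distance $N$ of $u_i$ satisfies any $A_h$.

Let $v$ be the first vertex after $u_i$ with $|v-u_i|\ge N$; it exists because $|z-u_i|\ge N$. The predecessor of $v$ satisfies no $A_h$, so the step into $v$ takes time at most $N$. Hence $|v-u_i|\le2N$. Since $A_0(u_i)$ fails, reaching distance $N$ from $u_i$ takes time at least $N+2$. Hence $T(u_i,v)\ge|v-u_i|+2$, and $u_i$ is improvable. Each vertex arises from at most $N$ values of $j$, which proves the claim.

### Step 4: resampling one frog

Call $u$ *essential* if $0\in\mathcal O$, the first step of frog $(u,1)$ is a wait, and every geodesic from $0$ to $z$ uses this frog, however the frogs realising its steps are chosen.

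Suppose $u$ is improvable, and choose a corresponding $v$ by a fixed rule. Resample the trajectory of $(u,1)$. With probability at least $c_N=(1-p)(p/2d)^{2N}>0$, the new trajectory waits once and then reaches $v$ in $|v-u|$ jumps. The parts of the old geodesic before $u$ and after $v$ are unaffected, so $T(0,z)$ strictly decreases. Every new geodesic must therefore use the resampled frog, and $u$ is essential. Resampling preserves the law, so
$$P(u\text{ is essential})\ge c_NP(u\text{ is improvable}).$$

Summing over $u$, the expected number of essential sites is at least $c_Nqn/(4N)$. A geodesic contains a wait for each essential site, and each wait is deleted with probability $\delta(p,p')$. Thus
$$E[T_p(0,z)-T_{p'}(0,z);\,0\in\mathcal O]\ge\delta(p,p')\,c_N\,\frac{q|z|}{4N}$$
for all large $|z|$. By Lemma 5(b), $\mu_p-\mu_{p'}\ge c|\cdot|$ for some $c>0$. ∎

## 6. Proof of Theorem 3(c)

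We follow the scheme of Häggström and Pemantle [11]. One additional estimate is needed, because frogs can cross the territory of the other type.

Return to the coupling of Section 2, and work on $\{x_1,x_2\in\mathcal O\}$. Write $a=p_1$ and $b=p_2<a$. Under a site rule, each occupied site $y$ has a single type and an activation time $t(y)$. Unless $y$ is a starting site, it has a *parent* $x$ of the same type $i$, with $t(y)=t(x)+\tau_{p_i}(x,y)$. For occupied $x,y$,
$$t(y)\le t(x)+T_b(x,y),\qquad\text{and}\qquad t(y)\ge T_b(x_2,y)\ \text{ if $y$ has type 2}.\tag{8}$$

**Lemma 7.** Almost surely, if there are infinitely many sites of type 2, then for every large $s$ one of them lies in the shell $\{s\le\mu_b\le2s\}$.

*Proof.* It suffices to show that only finitely many parent–child pairs $(x,y)$ have $\mu_b(y)>2\mu_b(x)$. We can then take the first site with $\mu_b\ge s$ on the ancestral line of a distant type 2 site.

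For such a pair put $r=|y-x|$. Then $|x|\le Cr$, so there are $O(r^{2d})$ candidate pairs for each $r$. By (I2), (5) and Borel–Cantelli, for all large $r$ every candidate with $x\in\mathcal O$ satisfies
$$T_b(x,y)\le\lceil r/\kappa\rceil\qquad\text{and}\qquad\eta(x)\le e^{\kappa r/8}.$$
If $x$ is the parent of $y$, then by (8) one of the first $e^{\kappa r/8}$ simple random walks at $x$ hits $y$ within $\lceil r/\kappa\rceil$ jumps. By the maximal form of Hoeffding's inequality, this has probability at most $e^{\kappa r/8}e^{-\kappa r/4}$. Apply Borel–Cantelli again. ∎

**Lemma 8.** Suppose $\mu_a\le(1-\delta)\mu_b$ for some $\delta>0$. Almost surely, if there are infinitely many sites of type 2, then $t(y)/\mu_b(y)\to1$ as $|y|\to\infty$ in $\mathcal O$.

*Proof.* Write $\mu=\mu_b$. Fix a configuration satisfying Lemma 7, and Lemma 5(a) for both $a$ and $b$. The upper bound follows from (8). Suppose that $t(y_n)\le(1-\varepsilon)s_n$ for some $\varepsilon>0$ and occupied sites $y_n$ with $s_n=\mu(y_n)\to\infty$.

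Put $f_n(u)=t((s_nu)^*)/s_n$ for $u\in\mathbb R^d$. Then $f_n(0)\to0$. By (8) and Lemma 5(a), $|f_n(u)-f_n(v)|\le\mu(u-v)+o(1)$ uniformly on compact sets. Along a subsequence, $f_n$ therefore converges locally uniformly to a Lipschitz function $f\le\mu$, and $y_n/s_n\to u_0$. Here $\mu(u_0)=1$ and $f(u_0)\le1-\varepsilon$. So the open set $U=\{f<\mu\}$ contains $u_0$. It has two properties.

*(i) If $K\subset U$ is compact, then for large $n$ all occupied sites in $s_nK$ have type 1.* These sites satisfy $t(y)\le\mu(y)-cs_n$ for some $c>0$. By (8), type 2 sites there would satisfy $t(y)\ge\mu(y)-o(s_n)$.

*(ii) Each point of $U$ has a neighbourhood in which $f(w)-f(v)\le\mu_a(w-v)$.* Take a closed ball $K\subset U$ centred at the point, and $v,w$ close to the centre. The vertices of a $T_a$-geodesic from $(s_nv)^*$ to $(s_nw)^*$ are within distance $(\mu_a(w-v)+o(1))s_n$ of $s_nv$. So they lie in $s_nK$, and have type 1 by (i). Hence $t((s_nw)^*)-t((s_nv)^*)$ is at most the cost of this geodesic. Divide by $s_n$ and let $n\to\infty$.

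Since $d\ge2$, there is $L$ such that any two points of the sphere $\{\mu=1\}$ are joined by a curve $u:[0,1]\to\{\mu=1\}$ that is $L$-Lipschitz for $\mu$. Put $\lambda=L/\delta$. For such a curve starting at $u_0$, consider the spiral $\gamma(s)=e^{\lambda s}u(s)$. As long as $\gamma$ stays in $U$, property (ii) gives, for a.e. $s$,
$$\frac d{ds}f(\gamma(s))\le(1-\delta)(\lambda+L)e^{\lambda s}\le\lambda e^{\lambda s}=\frac d{ds}\mu(\gamma(s)).$$
So $\mu-f$ does not decrease along $\gamma$, and $\gamma$ never leaves $U$. Thus $U$ contains the whole sphere $\{\mu=e^\lambda\}$. Since $f$ is $1$-Lipschitz for $\mu$, it follows that $U\supset\{\mu\ge e^\lambda\}$.

By (i), for large $n$ the shell $\{e^\lambda s_n\le\mu\le2e^\lambda s_n\}$ contains no type 2 site. This contradicts Lemma 7. ∎

**Lemma 9.** Let $b<b'$, and use primes for the process with parameters $(a,b')$.

1. A site of type 1 in the primed process has type 1 in the unprimed process, with $t(y)\le t'(y)$.
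2. A site of type 2 in the unprimed process has type 2 in the primed process, with $t'(y)\le t(y)$.

*Proof.* We use joint induction on $n$, proving statement 1 when $t'(y)\le n$ and statement 2 when $t(y)\le n$. The case $n=0$ is clear.

Let $y$ have type 1 in the primed process, with $t'(y)=n$. By statement 1 for its parent, type 1 visits $y$ by time $n$ in the unprimed process. So $t(y)\le n$. Suppose $y$ has type 2 there. By statement 2 for its unprimed parent, type 2 visits $y$ by time $t(y)$ in the primed process. Hence $t(y)=n$, and both types discover $y$ at time $n$ in both processes. The site rule resolves the two ties in the same way, a contradiction. Statement 2 is symmetric. ∎

Now let $b<b'<\min(a,p_0)$. By Theorem 3(b) and compactness, $\mu_a\le\mu_{b'}\le(1-\delta)\mu_b$ for some $\delta>0$. Suppose coexistence occurs for both $(a,b)$ and $(a,b')$. Apply Lemma 8, Lemma 9, and (8) for the primed process. Almost surely, the infinitely many type 1 sites $y$ of the primed process satisfy
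$$(1-o(1))\mu_b(y)\le t(y)\le t'(y)\le T_{b'}(x_2,y)=(1+o(1))\mu_{b'}(y).$$
This is impossible. So the coexistence events for distinct $b<\min(a,p_0)$ are pairwise a.s. disjoint, and every finite sum of their probabilities is at most $1$. ∎

## 7. Proof of Proposition 4

Take $\eta\equiv M$, $p_1=1$ and $p_2=p=K/M$, where $M>K$. Fix $K$ so large that $1-2e^{-K/(2d)}$ exceeds the critical value of oriented site percolation on $\mathbb N^2$. This number is a lower bound for $P(e_1,e_2\in V(0))$. Hence $\theta(p)>0$, and Theorem 2(a) gives $P(\mathcal C)>0$ for every $M>K$.

By subadditivity and dominated convergence, $\mu_1(e_1)\le ET_1(0,e_1)\to1$ as $M\to\infty$. It remains to keep $\mu_p(e_1)$ bounded away from $1$.

For $\lambda>0$ and $\gamma\in(1,2]$, put
$$\Psi=\sum_{y\ne0}E\exp\big(\lambda(\gamma\, y\cdot e_1-\tau_p(0,y))\big).$$
We have $P(\tau_p(0,e_1)>1)=(1-p/2d)^M\ge e^{-K/d}$. So the neighbours of $0$ contribute at most
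$$e^{\lambda(\gamma-1)}\big(1-e^{-K/d}+e^{-\lambda}\big)+(2d-1)e^{-\lambda}.$$
Choose $\lambda$ large, and then $\gamma$ close to $1$, so that this is below $1$. These choices do not depend on $M$.

Let $J_t\sim\mathrm{Bin}(t,p)$ count the jumps of one frog up to time $t$. The sites with $|y|\ge2$ contribute at most
$$M\sum_{t\ge2}e^{-\lambda t}E[e^{2\lambda J_t};J_t\ge2]\le Mp^2e^{4\lambda}\sum_{t\ge2}t^2e^{-\lambda t}(1+pe^{2\lambda})^t,$$
which tends to $0$ as $M\to\infty$. So $\Psi<1$ for large $M$.

The steps of a chain with distinct vertices have independent costs. Summing over such chains gives
$$E\exp\big(\lambda(\gamma n-T_p(0,ne_1))\big)\le\sum_{l\ge0}\Psi^l<\infty$$
uniformly in $n$. By Jensen's inequality and Lemma 5(b), $\mu_p(e_1)\ge\gamma$. Hence $\mu_1(e_1)<\mu_p(e_1)$ for large $M$. ∎
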